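# Batyrev–Borisov cone duality straight from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batyrev and Borisov proved that dual nef-partitions give dual reflexive Gorenstein cones. The shortest earlier proof we know uses both the fan and polar duality. We show that either one alone suffices. With the original toric definition of a nef-partition, the duality of the cones comes down to one inequality. With the later Minkowski-sum definition, it follows by comparing two sums. The second argument uses no fan and works for arbitrary compact convex sets. Borisov's duality of nef-partitions, an input to the original proof, becomes a corollary.

## 1. The theorem and its known proofs

### Definitions

Let $M,N$ be dual lattices of rank $d$, and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\mathbb Z^r$. Pair $\mathbb Z^r\oplus M$ with $\mathbb Z^r\oplus N$ by
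$$\langle (a,m),(b,n)\rangle=\sum_i a_ib_i+\langle m,n\rangle .$$
For a subset $S$ of a real vector space, put
$$S^\vee=\{y:\langle x,y\rangle\ge 0\ \ \forall x\in S\},\qquad S^\circ=\{y:\langle x,y\rangle\ge -1\ \ \forall x\in S\}.$$

The *Cayley cone* of nonempty convex sets $P_1,\dots,P_r$ is
$$C(P_\bullet)=\{(a,x): a\in\mathbb R^r_{\ge0},\ x\in a_1P_1+\dots+a_rP_r\}.$$
It is generated by the vectors $(\varepsilon_i,x)$ with $x\in P_i$. Hence
$$(b,n)\in C(P_\bullet)^\vee\iff b_i\ge-\langle x,n\rangle\quad\text{for all } i\text{ and all }x\in P_i. \tag{1}$$

A cone is *Gorenstein* if it is generated by finitely many lattice vectors on which some integral linear form takes the value $1$. It is *reflexive* if its dual is also Gorenstein. Its *index* is then the pairing of the two forms.

Let $X$ be a complete toric variety with fan $\Sigma$ in $N_{\mathbb R}$. Let $E$ be the set of primitive ray generators, and let $D_e$ be the toric divisor of $e\in E$. A *nef-partition* [BB, Def. 4.1] is a partition $E=E_1\sqcup\dots\sqcup E_r$ such that each $D_i=\sum_{e\in E_i}D_e$ is Cartier and semi-ample, that is, generated by global sections. Write $\mathbf 1_i$ for the indicator function of $E_i$, and put
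$$\Delta_i=\{x\in M_{\mathbb R}:\langle x,e\rangle\ge-\mathbf 1_i(e)\ \ \forall e\in E\},\qquad \nabla_i=\operatorname{conv}(\{0\}\cup E_i).$$
These are the polytopes of [BB, 4.1–4.3].

In coordinates, the definition of a nef-partition reads as follows [F, §3.4].

> **(N)** For each maximal cone $\tau\in\Sigma$ and each $i$, there is $m_{\tau,i}\in\Delta_i\cap M$ with $\langle m_{\tau,i},e\rangle=-\mathbf 1_i(e)$ for all $e\in E\cap\tau$.

Indeed, the sections of $\mathcal O(D_i)$ are spanned by the characters $\chi^m$ with $m\in\Delta_i\cap M$. The section $\chi^m$ vanishes along $D_e$ to order $\langle m,e\rangle+\mathbf 1_i(e)$. So (N) says that at each torus-fixed point, and hence on its affine chart, one of these sections generates $\mathcal O(D_i)$.

### The theorem

**Theorem 1** ([BB, Theorem 4.6]). *For every nef-partition, the cones $\sigma=C(\Delta_\bullet)$ and $\sigma^*=C(\nabla_\bullet)$ are dual to each other. They are reflexive Gorenstein cones of index $r$.*

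Batyrev and Borisov assume that $X$ is Gorenstein Fano. We need only that $X$ is complete.

### Earlier proofs

The original proof takes one inclusion from Borisov [Bo, Cor. 2.12]. For the other it refers to the proof of [Bo, Prop. 3.2], which rests on a description of the vertices of the polytope of a convex piecewise linear function. Reflexivity is proved separately, from the canonical sheaf of a projective bundle [BB, Prop. 3.6].

Batyrev and Nill [BN, §§2–3] give a combinatorial treatment. They prove reflexivity by analysing the facets of the Cayley cone, and then split the dual cone using special simplices.

Favero and Kelly [FK1; FK2, §4] treat general nef divisors. They identify the Cayley cone with the dual of the support of the fan of the vector bundle $\bigoplus_i\mathcal O(-D_i)$.

The shortest proof we know is Mavlyutov's [M1, Prop. 1.6 and the end of §1]. With $\Delta=\sum_i\Delta_i$, it has four ingredients.

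1. It describes $\sigma^\vee$ by the support functions $-\min\langle\Delta_i,\cdot\rangle$, obtaining a generator for every point of $\Delta^\circ$.
2. It takes the polar relation $\Delta^\circ=\operatorname{conv}\bigcup_j\nabla_j$ from Borisov's theory.
3. It evaluates the support functions at the lattice points of the $\nabla_j$.
4. It passes from all points of $\Delta^\circ$ to these lattice points. This step is implicit there. It holds because the support functions are linear on the cones over the faces of $\Delta^\circ$.

### What is new

The contribution is a reduction in what the proof needs.

* **Section 2** proves $\sigma^\vee=\sigma^*$ from (N) alone. Ingredients 1–3 disappear, and ingredient 4 is replaced by the definition itself. There are no support functions, polar polytopes, auxiliary varieties or results from [Bo]. Reflexivity is read off afterwards.
* **Section 3** gives an independent proof for the Minkowski-sum definition, which is the one Mavlyutov uses. Ingredient 4 disappears, and ingredients 2 and 3 shrink to one observation about integers. The argument extends the duality to compact convex sets (Theorem 2). We know earlier versions only for polytopes [Bo; M2; ACG].

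The elementary devices have precedents. Expanding a vector in a cone of $\Sigma$ and lifting the expansion is how one handles the fan of a split bundle [MM, §3; L, §3]. A comparison of sums, made at the vertices of a polytope, appears in [ACG, Prop. 2.1(iv)].

The only theorem of convexity used in Theorems 1 and 2 is biduality: $K^{\vee\vee}=K$ for a closed convex cone $K$, in particular for a finitely generated one. The equality $\sigma^\vee=\sigma^*$ does not need even this.

## 2. Proof of Theorem 1

**Duality.** The cone $\sigma^*$ is generated by the vectors $(\varepsilon_j,0)$ and $(\varepsilon_j,e)$ with $e\in E_j$. These satisfy (1) by the definition of the $\Delta_i$. So $\sigma^*\subseteq\sigma^\vee$.

Conversely, let $(b,n)\in\sigma^\vee$. Choose a maximal cone $\tau$ containing $n$, and write $n=\sum_{e\in E\cap\tau}t_e\,e$ with $t_e\ge0$. Taking $x=m_{\tau,i}$ in (1) gives
$$b_i\ \ge\ -\langle m_{\tau,i},n\rangle\ =\sum_{e\in E_i\cap\tau}t_e .$$
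Thus $b_i\ge0$ and $\sum_{e\in E_i\cap\tau}t_e\,e\in b_i\nabla_i$. Summing over $i$ gives $n\in\sum_i b_i\nabla_i$, so $(b,n)\in\sigma^*$. Hence $\sigma^\vee=\sigma^*$.

**Reflexivity.** Let $\sigma_0\subseteq\sigma$ be the cone generated by the finitely many lattice vectors $(\varepsilon_i,m_{\tau,i})$. The last paragraph used only these vectors, so it shows $\sigma_0^\vee\subseteq\sigma^*=\sigma^\vee$. Biduality gives $\sigma=\sigma_0$ and $(\sigma^*)^\vee=\sigma$.

Both cones are therefore generated by finitely many lattice vectors on which $(1,\dots,1;0)$ takes the value $1$. So they are reflexive Gorenstein, of index
$$\langle(1,\dots,1;0),(1,\dots,1;0)\rangle=r.\qquad\blacksquare$$

For later use, slicing $\sigma=\sigma_0$ at $a=\varepsilon_i$ gives
$$\Delta_i=\operatorname{conv}\{m_{\tau,i}:\tau\text{ maximal}\}. \tag{2}$$

## 3. A proof without a fan

**Theorem 2.** *Let $V$ be a finite-dimensional real vector space. Let $A_1,\dots,A_r\subset V$ and $B_1,\dots,B_r\subset V^*$ be compact convex sets containing $0$. Suppose that $\langle x,y\rangle\ge-\delta_{ij}$ for all $x\in A_i$ and $y\in B_j$. Then the following are equivalent:*

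* **(a)** $(A_1+\dots+A_r)^\circ=\operatorname{conv}(B_1\cup\dots\cup B_r)$;
* **(b)** $C(A_\bullet)^\vee=C(B_\bullet)$;
* **(c)** $(B_1+\dots+B_r)^\circ=\operatorname{conv}(A_1\cup\dots\cup A_r)$.

*Proof.* Put $A=\sum_iA_i$ and $B=\operatorname{conv}\bigcup_jB_j$. The hypothesis gives $C(B_\bullet)\subseteq C(A_\bullet)^\vee$ and $B\subseteq A^\circ$.

(a)⇒(b). Let $(b,n)\in C(A_\bullet)^\vee$. Since $C(B_\bullet)$ contains $\mathbb R^r_{\ge0}\times\{0\}$, we may lower each $b_i$ to the least value that (1) allows, namely $b_i=-\min\langle A_i,n\rangle\ge0$.

Put $s=\sum_ib_i$. Then $\langle A,n\rangle\ge-s$, so $n\in sB$ by (a). (If $s=0$, all positive multiples of $n$ lie in the bounded set $B$, so $n=0$.) This means that $(c,n)\in C(B_\bullet)$ for some $c$ with $\sum_ic_i=s$.

Now $(c,n)\in C(A_\bullet)^\vee$, so $c_i\ge b_i$ for every $i$ by minimality. The two sums are equal, so $c=b$. Hence $(b,n)\in C(B_\bullet)$.

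(b)⇒(a). Let $n\in A^\circ$ and put $b_i=-\min\langle A_i,n\rangle$. Then $\sum_ib_i\le1$ and $(b,n)\in C(A_\bullet)^\vee=C(B_\bullet)$. So $n\in\sum_ib_iB_i\subseteq B$.

Cayley cones of compact convex sets are closed. By biduality, (b) is therefore symmetric in the two families, which gives (b)⇔(c). ∎

In [BN] and [M1], a (centered) nef-partition is a family of lattice polytopes containing $0$ whose Minkowski sum is reflexive. Here a lattice polytope is *reflexive* if $0$ is an interior point and its polar is a lattice polytope. With this definition, Theorem 2 gives the cone duality and Borisov's duality together.

**Corollary 3.** *Let $\Delta_1,\dots,\Delta_r\subset M_{\mathbb R}$ be lattice polytopes containing $0$ whose sum $\Delta$ is reflexive. Put*
$$\nabla_j=\{y\in N_{\mathbb R}:\langle\Delta_i,y\rangle\ge-\delta_{ij}\text{ for all }i\}.$$
*Then $C(\Delta_\bullet)$ and $C(\nabla_\bullet)$ are dual reflexive Gorenstein cones of index $r$. The $\nabla_j$ are lattice polytopes containing $0$ whose sum is reflexive. Applying the construction to them returns the $\Delta_i$.*

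*Proof.* Let $B_j=\operatorname{conv}(\nabla_j\cap N)$. It is a lattice polytope, because $0\in\nabla_j\subseteq\Delta^\circ$.

For a vertex $v$ of $\Delta^\circ$, the numbers $-\min\langle\Delta_i,v\rangle$ are nonnegative integers with sum at most $1$. So $v$ lies in some $B_j$. Thus (a) holds with $A_i=\Delta_i$, and $C(\Delta_\bullet)^\vee=C(B_\bullet)$.

Slicing this equality at $b=\varepsilon_j$ gives $\nabla_j=B_j$. So both cones are Cayley cones of lattice polytopes, and they are reflexive Gorenstein of index $r$ as in Section 2.

By (c), the polar of $\sum_j\nabla_j$ is the lattice polytope $\operatorname{conv}\bigcup_i\Delta_i$. This polar is bounded, so $0$ is interior to $\sum_j\nabla_j$, and the sum is reflexive.

Finally, slicing $C(\nabla_\bullet)^\vee=C(\Delta_\bullet)$ at $a=\varepsilon_i$ gives the last assertion. ∎

**Example.** Theorem 2 has instances to which no piecewise linear argument applies. Let $Q$ be the part of the Euclidean unit ball in $\mathbb R^d_{\ge0}$, with $d\ge2$. Take $A_1=B_2=Q$ and $A_2=B_1=-Q$. The pairing inequalities are clear.

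Split $n=n_+-n_-$ into positive and negative parts. Then $n\in(A_1+A_2)^\circ$ exactly when $|n_+|+|n_-|\le1$, and in that case $n\in\operatorname{conv}(Q\cup-Q)$. So (a) holds, and the two Cayley cones are dual.

## 4. Borisov's theorem in toric form

Batyrev and Borisov regard $\sigma^*$ as the cone of a second nef-partition. For this they quote the main result of [Bo] as [BB, Theorem 4.4]. We did not use that result, and we now recover it.

**Corollary 4.** *In the setting of Theorem 1, the $\nabla_j$ are the polytopes of sections of the divisors of a nef-partition on a Gorenstein toric Fano variety.*

*Proof.* By Theorem 1 and the implication (b)⇒(c), the polar of $\nabla=\sum_j\nabla_j$ is $\operatorname{conv}\bigcup_i\Delta_i$. This is a lattice polytope by (2), so $\nabla$ is reflexive.

Take the Gorenstein toric Fano variety defined by the normal fan of $\nabla$. Its primitive ray generators are the vertices $f$ of $\nabla^\circ$. Its maximal cones correspond to the vertices $w$ of $\nabla$, and $f$ lies in the cone of $w$ exactly when $\langle f,w\rangle=-1$.

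The numbers $\mathbf 1^*_j(f)=-\min\langle f,\nabla_j\rangle$ are nonnegative integers whose sum over $j$ is $1$. So the $\mathbf 1_j^*$ are the indicator functions of a partition of the ray generators. The polytope
$$P_j=\{y:\langle f,y\rangle\ge-\mathbf 1_j^*(f)\text{ for all }f\}$$
of the $j$-th divisor contains $\nabla_j$.

Write a vertex $w$ of $\nabla$ as $\sum_jw_j$, with $w_j$ a vertex of $\nabla_j$. If $\langle f,w\rangle=-1$, the numbers $\langle f,w_j\rangle+\mathbf 1^*_j(f)$ are nonnegative and sum to $0$. So they all vanish. This is condition (N), and the partition is a nef-partition.

By (2), applied to this nef-partition, $P_j$ is the convex hull of the points $w_j$ as $w$ varies. These lie in $\nabla_j$, so $P_j=\nabla_j$. ∎
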